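\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of epsilon-regularity for the Griffith energy]{A short proof of epsilon-regularity\\ for Griffith almost-minimizers in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

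\begin{abstract}
We give a short proof of the epsilon-regularity theorem of Friedrich, Labourie, and Stinson: where the crack of a planar Griffith almost-minimizer with gauge $h(t)=h(1)t^\alpha$ is flat and the jump is large, the crack is a $C^{1,\alpha/2}$-graph. No topological assumption is made and the elasticity tensor is arbitrary. Apart from Ahlfors regularity, only classical tools are used. The proof also covers the endpoint $\alpha=1$.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

In the theory of {\sc Griffith} \cite{Gr}, a crack results from a competition between stored elastic energy and a cost proportional to its size. In the variational formulation of {\sc Francfort and Marigo} \cite{FM}, a planar body $\Omega\subset\R^2$ with a closed \emph{crack} $K$ and a \emph{displacement} $u\colon\Omega\setminus K\to\R^2$ has the \emph{Griffith energy}
\begin{equation}\label{eq:energy}
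\int_{\Omega\setminus K}\mathbb{C}e(u):e(u)\dd x+\HH^1(K).
\end{equation}
Here $e(u)$ is the symmetric part of $\nabla u$ and $\mathbb C$ is the elasticity tensor. This paper concerns the regularity of $K$ when $(u,K)$ minimizes, or almost minimizes, this energy.

The scalar counterpart of \eqref{eq:energy} is the Mumford--Shah functional, whose regularity theory is presented in the books of {\sc Ambrosio et al.} \cite{AFP} and {\sc David} \cite{David}. For \eqref{eq:energy}, weak minimizers exist in the space $GSBD$ of {\sc Dal Maso} \cite{DM} by a compactness theorem of {\sc Chambolle and Crismale} \cite{CC}. Ahlfors regularity of the crack is due to {\sc Conti et al.} \cite{CFI} and {\sc Chambolle et al.} \cite{CCI} for minimizers, and to {\sc Friedrich et al.} \cite{FLS2} for almost-minimizers.

\smallskip
\noindent\textbf{The epsilon-regularity theorem.}
The first $C^1$ results required the crack to be connected, see {\sc Babadjian et al.} \cite{BIL}, or to separate, see {\sc Labourie and Lemenant} \cite{LL}. These assumptions were removed in the plane by {\sc Friedrich, Labourie, and Stinson} \cite{FLS}. Informally, their result is the following; see Theorem~\ref{th:main} for the precise statement.

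\begin{theorem*}
Let $(u,K)$ be an almost-minimizer of \eqref{eq:energy} with gauge $h(t)=h(1)t^\alpha$. If the flatness of $K$, the inverse of the normalized jump of $u$, and the gauge are small in a ball centered on $K$, then $K$ is a $C^{1,\alpha/2}$-graph in a smaller ball. For minimizers, it is a $C^{1,1/2}$-graph.
\end{theorem*}

This theorem is the basis of the dimension estimate for the singular set in \cite{FLS3}. Its proof in \cite{FLS} fills the holes of $K$ by means of the piecewise Korn inequality of {\sc Friedrich} \cite{Fr}. It then builds competitors with the extension theorem of \cite{LL}, controls their cost through a stopping time and the associated ``bad mass'', and obtains the decay of the elastic energy by contradiction and compactness. Recently, {\sc Labourie et al.} \cite{LLN} found another approach, through a monotonicity formula for the Airy function, which applies to minimizers with connected crack and isotropic $\mathbb C$. We know of no proof of the general statement other than that of \cite{FLS}.

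We give a proof that uses none of these tools. From the theory of \eqref{eq:energy} we quote only Ahlfors regularity, which is also the starting point of \cite{FLS}.

\smallskip
\noindent\textbf{Strategy of the proof.}
There are two simplifications.

First, \emph{the holes need not be filled}. We use separation only to bound the length of $K$ from below, and never to build a competitor. It is then enough to have a set $P$, containing the top of the ball and not the bottom, whose perimeter measure is approximately dominated by $\HH^1|_K$. We find $P$ as a limit of sublevel sets of $|u|$, using only the identity $\partial_\xi(u\cdot\xi)=e(u)\xi\cdot\xi$.

Second, \emph{one explicit competitor gives both decay estimates}. A covering argument on the line yields two points $p,q\in K$ such that, up to the separation error, the whole crack lies in a thin double cone at $p$ and in a thin double cone at $q$. Between $p$ and $q$ the crack is thus confined to a thin rhombus. We collapse this rhombus onto the segment $[p,q]$ by a piecewise affine change of variables close to the identity, and solve the elastic problem on both sides of the segment, see Figure~\ref{fig}. The resulting inequality controls the flatness and the elastic energy together.

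Several ideas are borrowed. From \cite{FLS} we take the division into two stages (smallness at all scales, then decay once the holes are known to be absent), the telescoping of rigid motions in Lemma~\ref{lem:jump}, and the midpoint construction in Lemma~\ref{lem:vanish}. The compactness statement behind Proposition~\ref{prop:sep} is a variant of a special case of \cite[Theorem~1.1]{CC}. We prove it directly, using the Fr\'echet--Kolmogorov criterion as {\sc Almi and Tasso} \cite{AT} do, together with a pigeonhole argument similar to one in \cite[Subsection~4.5]{FLS}. Competitors with small walls are standard \cite{BIL,David}. Combining a height bound with a maximal function argument is the usual way to Lipschitz approximation, cf.\ \cite[Chapter~8]{AFP}; here we need only two good points.

\smallskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:main} contains the definitions and the main theorem, and Section~\ref{sec:prelim} collects three classical facts. The proof occupies Section~\ref{sec:proof}, which starts with a list of the intermediate statements.

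\section{Basic notions and main result}\label{sec:main}

\subsection{Basic notions}
We work in the setting of \cite{FLS}. The set $\Omega\subset\R^2$ is open, $B(x,r)$ is an open ball, and $|I|$ is the length of an interval $I$. For $A\subset\R^2$ and $t\ge0$ we write $A_t:=\{y+z\colon y\in A,\ |z|\le t\}$. A \emph{rigid motion} is an affine map with skew-symmetric gradient. The linear map $\mathbb C\colon\R^{2\times2}\to\R^{2\times2}_{\rm sym}$ satisfies, for some $c_0>0$,
\[
\mathbb C(\zeta-\zeta^T)=0,\qquad Q(\zeta):=\mathbb C\zeta:\zeta\ge c_0|\zeta+\zeta^T|^2\qquad\text{for all }\zeta\in\R^{2\times2}.
\]
Unless stated otherwise, $C$ denotes a constant that depends only on $\mathbb C$ and may change from line to line.

\smallskip
\noindent\textbf{Almost-minimizers.}
A pair $(u,K)$ is \emph{admissible} if $K$ is relatively closed in $\Omega$ and $u\in W^{1,2}_{\rm loc}(\Omega\setminus K;\R^2)$. A \emph{competitor} in a ball $B\subset\subset\Omega$ is an admissible pair $(v,L)$ with $L\setminus B=K\setminus B$ and $v=u$ a.e.\ in $\Omega\setminus(K\cup B)$. A \emph{gauge} is a non-decreasing function $h\colon(0,\infty)\to[0,\infty]$ with $h(0^+)=0$. An admissible pair of locally finite energy is an \emph{almost-minimizer with gauge $h$} if $\HH^1(K\cap B(x,r))>0$ for all $x\in K$, $r>0$, and if
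\begin{equation}\label{eq:amin}
\int_{B\setminus K}Q(e(u))\dd x+\HH^1(K\cap B)\le\int_{B\setminus L}Q(e(v))\dd x+\HH^1(L\cap B)+h(r)r
\end{equation}
for each ball $B\subset\subset\Omega$ of radius $r$ and each competitor $(v,L)$ in $B$. It is a \emph{minimizer} if $h\equiv0$. Cracks have zero area, so we omit them from domains of integration.

\smallskip
\noindent\textbf{Ahlfors regularity.}
By \cite[Theorem~2.3]{FLS2}, there are $C_A\ge1$ and $\eps_A\in(0,1)$, depending only on $\mathbb C$, such that every almost-minimizer satisfies
\begin{equation}\label{eq:lower}
\HH^1(K\cap B(x,r))\ge r/C_A\qquad\text{if }x\in K,\ B(x,r)\subset\Omega,\ h(r)\le\eps_A.
\end{equation}
Cutting along a circle and setting $u=0$ inside, we also get from \eqref{eq:amin}
\begin{equation}\label{eq:upper}
\int_{B(x,r)}|e(u)|^2\dd y+\HH^1(K\cap B(x,r))\le Cr\qquad\text{if }B(x,r)\subset\Omega,\ h(r)\le1.
\end{equation}

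\smallskip
\noindent\textbf{The normalized elastic energy and the flatness.}
For $x\in K$ and $B(x,r)\subset\Omega$, let
\[
\omega(x,r):=\frac1r\int_{B(x,r)}|e(u)|^2\dd y,\qquad
\beta(x,r):=\frac1r\min_{\ell}\sup_{y\in K\cap B(x,r)}\dist(y,\ell),
\]
where $\ell$ ranges over the lines through $x$. We fix any optimal line $\ell(x,r)$, with unit normal $\nu(x,r)$, and put
\[
D^\pm_t(x,r):=\{y\in B(x,r)\colon\pm(y-x)\cdot\nu(x,r)>t\}.
\]
These sets do not meet $K$ when $t\ge\beta(x,r)r$.

\smallskip
\noindent\textbf{The normalized jump.}
If $\beta(x,r)\le1/2$, let $a^\pm_{x,r}$ be the rigid motion for which $u-a^\pm_{x,r}$ and the skew-symmetric part of its gradient have mean zero on $D^\pm_{\beta(x,r)r}(x,r)$. Then
\[
J(x,r):=\frac1{\sqrt r}\inf_{y\in K\cap B(x,r)}|a^+_{x,r}(y)-a^-_{x,r}(y)|.
\]

\begin{remark}[Scaling]\label{rem:scaling}
The pair $(s^{-1/2}u(x_0+s\,\cdot),s^{-1}(K-x_0))$ is an almost-minimizer with gauge $h(s\,\cdot)$, and $\omega,\beta,J$ are invariant under this rescaling. We may also rotate the coordinates. This rotates $\mathbb C$, but affects neither $c_0$, $|\mathbb C|$, nor \eqref{eq:lower}. Finally, if $x'\in K$ and $B(x',r')\subset B(x,r)$, then
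\[
\omega(x',r')\le\frac r{r'}\,\omega(x,r),\qquad\beta(x',r')\le\frac{2r}{r'}\,\beta(x,r),
\]
and the factor $2$ can be dropped if $x'=x$.
\end{remark}

\subsection{Main result}

\begin{theorem}[Epsilon-regularity]\label{th:main}
Let $\alpha\in(0,1]$. There are $\eps_0>0$, depending on $\mathbb C$, and $\gamma\in(0,1)$, depending on $\mathbb C$ and $\alpha$, with the following property. If $(u,K)$ is an almost-minimizer with gauge $h(t)=h(1)t^\alpha$, if $x_0\in K$, $B(x_0,r_0)\subset\Omega$, and
\begin{equation}\label{eq:hyp}
\beta(x_0,r_0)+J(x_0,r_0)^{-1}+h(r_0)\le\eps_0,
\end{equation}
then $K\cap B(x_0,\gamma r_0)$ is a $C^{1,\alpha/2}$-graph.
\end{theorem}

\begin{remark}[The exponent]
For $\alpha<1$ this is the main theorem of \cite{FLS}. For $\alpha=1$, the method of \cite{FLS} does not reach $C^{1,1/2}$ unless $h\equiv0$, where it is supplemented by Schauder estimates. Here minimizers are simply the case $\alpha=1$, $h(1)=0$.
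\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Two estimates from linear elasticity}

\begin{lemma}[Korn's inequality]\label{lem:korn}
Let $U\subset\R^2$ be a bounded domain that is star-shaped with respect to a ball of radius at least $\diam(U)/10$. If $u\in W^{1,2}_{\rm loc}(U;\R^2)$ and $e(u)\in L^2(U)$, then $u\in W^{1,2}(U;\R^2)$ and
\[
\|\nabla(u-a)\|_{L^2(U)}+\diam(U)^{-1}\|u-a\|_{L^2(U)}\le C\|e(u)\|_{L^2(U)},
\]
where $a$ is the rigid motion for which $u-a$ and the skew-symmetric part of its gradient have mean zero. The constant is universal.
\end{lemma}

See \cite[Chapter~I, \S2]{OSY}; the membership in $W^{1,2}(U;\R^2)$ follows by exhausting $U$ with dilates of itself. Together with \eqref{eq:upper}, the lemma gives
\begin{equation}\label{eq:korn}
\|u-a^\pm_{x,r}\|_{L^2(D^\pm_{r/100}(x,r))}\le Cr^{3/2}\qquad\text{if }\beta(x,r)\le\tfrac1{100},\ h(r)\le1.
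\end{equation}

\begin{lemma}[Neumann problem on a half-disk]\label{lem:neumann}
Let $H=B(0,\rho)\cap\{x_2>0\}$. Suppose that $v\in W^{1,2}(H;\R^2)$ minimizes $\int_HQ(e(v))\dd x$ among the functions that agree with $v$ near $\partial B(0,\rho)$. Then
\[
\sup_{H\cap B(0,\rho/2)}|e(v)|^2\le C\rho^{-2}\int_H|e(v)|^2\dd x,
\]
where $C$ depends only on $c_0$ and $|\mathbb C|$.
\end{lemma}

This is the $W^{3,2}$ boundary estimate for a coercive system with constant coefficients, see e.g.\ \cite[Chapter~4]{McL}, combined with Korn's inequality and the Sobolev embedding.

\subsection{Slicing}
For $\xi\in\mathbb S^1$ we denote by $D_\xi w$ the distributional derivative in direction $\xi$. Thus $|D\chi_P|$ is the perimeter measure of a set $P$.

\begin{lemma}\label{lem:slice}
Let $B$ be a ball and let $w\colon B\to[0,1]$ be measurable.
\begin{enumerate}
\item[(i)] If $K\subset B$ is relatively closed, $\HH^1(K)<\infty$, $w\in W^{1,2}_{\rm loc}(B\setminus K)$, and $\partial_\xi w\in L^1(B\setminus K)$, then $|D_\xi w|\le\HH^1|_K+|\partial_\xi w|\,\LL^2$ as measures in $B$.
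\item[(ii)] If $\mu$ is a finite measure in $B$ and $|D_\xi w|\le\mu$ for a dense set of $\xi\in\mathbb S^1$, then $|Dw|\le\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For open $O\subset B$, $|D_\xi w|(O)$ is the integral, over the lines $\ell$ parallel to $\xi$, of the variation of $w$ on $O\cap\ell$ \cite[Theorem~3.103]{AFP}. For a.e.\ $\ell$, this variation is at most $\#(K\cap O\cap\ell)+\int_{O\cap\ell}|\partial_\xi w|$. The integral of the first term is at most $\HH^1(K\cap O)$ because projections are $1$-Lipschitz \cite[2.10.11]{Fe}.

(ii) We have $Dw=f\mu$ for some vector field $f$. At $\mu$-a.e.\ point, $|f\cdot\xi|\le1$ for a countable dense set of $\xi$, and so $|f|\le1$.
\end{proof}

\section{Epsilon-regularity: Proof of Theorem \texorpdfstring{\ref{th:main}}{2.2}}\label{sec:proof}

Throughout this section, $(u,K)$ is an almost-minimizer with gauge $h$.

\subsection{Main auxiliary steps}
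We use the following substitute for topological separation.

\begin{definition}[Approximate separation]\label{def:sep}
Let $x\in K$, $B=B(x,r)\subset\Omega$, $\beta(x,r)\le1/100$, and $\eta\ge0$. We say that $K$ \emph{$\eta$-separates} $B$ if there is a set $P$ of finite perimeter in $B$ such that $D^+_{r/100}(x,r)\subset P\subset B\setminus D^-_{r/100}(x,r)$ and
\begin{equation}\label{eq:sep}
|D\chi_P|(A)\le\HH^1(K\cap B\cap A_{\eta r})+\eta r\qquad\text{for all Borel sets }A\subset B.
\end{equation}
\end{definition}

The property becomes weaker as $\eta$ grows. It follows from a large jump, and the jump stays large as long as the crack stays flat.

\begin{proposition}[A large jump separates]\label{prop:sep}
For each $\eta>0$ there is $\Lambda(\eta)$, depending also on $\mathbb C$, such that $K$ $\eta$-separates $B(x,r)$ whenever $x\in K$, $B(x,r)\subset\Omega$, $h(r)\le1$, $\beta(x,r)\le1/100$, and $|a^+_{x,r}(x)-a^-_{x,r}(x)|\ge\Lambda(\eta)\sqrt r$.
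\end{proposition}

\begin{lemma}[Control of the jump]\label{lem:jump}
Let $0\in K$, $B(0,1)\subset\Omega$, $h(1)\le1$, and $\beta(0,1)\le1/100$. Let $x\in K\cap B(0,1/2)$ and $0<r\le1/2$. If $\beta(x,t)\le1/100$ for all $t\in[r,1/2]$, then
\[
|a^+_{x,r}(x)-a^-_{x,r}(x)|\ge J(0,1)-C.
\]
\end{lemma}

The central estimate is the following. It does not require $\omega$ to be small.

\begin{proposition}[Decay of the flatness and of the elastic energy]\label{prop:decay}
There are $\tau_0\in(0,1)$ and $C_*\ge1$, depending only on $\mathbb C$, with the following property. Let $x\in K$, $B(x,r)\subset\Omega$, and $0<\tau\le\tau_0$. Suppose that $K$ $\eta$-separates $B(x,r)$ and that
\begin{equation}\label{eq:small}
\beta(x,r)+h(r)+\eta\le\tau^6.
\end{equation}
Then, with $\Theta:=\tau\,\omega(x,r)+h(r)+\tau^{-2}\eta$, we have for all $0<b\le1/100$
\begin{equation}\label{eq:decay}
\beta(x,br)^2\le C_*b^{-2}\Theta,\qquad\omega(x,br)\le C_*b\,\omega(x,r)+C_*b^{-1}\Theta.
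\end{equation}
\end{proposition}

Iterating these three statements, we obtain smallness at all scales. This in turn rules out holes.

\begin{lemma}[Smallness at all scales]\label{lem:all}
For each $\kappa\in(0,1/100]$ there is $\eps_0\in(0,\kappa]$, depending on $\kappa$ and $\mathbb C$, such that if $0\in K$, $B(0,1)\subset\Omega$, and $\beta(0,1)+J(0,1)^{-1}+h(1)\le\eps_0$, then
\begin{equation}\label{eq:all}
\begin{gathered}
\beta(x,r)\le\kappa\quad\text{and}\quad K\text{ $\kappa$-separates }B(x,r)\\
\text{for all }x\in K\cap B(0,1/2)\text{ and }0<r\le1/2.
\end{gathered}
\end{equation}
\end{lemma}

\begin{lemma}[Vanishing $\eta$]\label{lem:vanish}
Let $B(0,1)\subset\Omega$, $h(1)\le\eps_A$, and suppose that \eqref{eq:all} holds with $\kappa\le10^{-4}$. Then, for all $x\in K\cap B(0,1/4)$ and $0<r\le1/100$, the sets $D^\pm_{r/100}(x,r)$ lie in different connected components of $B(x,r)\setminus K$, and $K$ $0$-separates $B(x,r)$.
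\end{lemma}

The rest of the section is arranged as follows.
\begin{itemize}
\item Subsection~\ref{sub:main} derives Lemma~\ref{lem:all} and Theorem~\ref{th:main} from the other statements.
\item Subsections~\ref{sub:jump} and \ref{sub:sep} prove Lemma~\ref{lem:jump} and Proposition~\ref{prop:sep}.
\item Subsection~\ref{sub:slab} relates the length of $K$ to its height and proves Lemma~\ref{lem:vanish}.
\item Subsection~\ref{sub:comp} constructs the competitor, and Subsection~\ref{sub:decay} proves Proposition~\ref{prop:decay}.
\end{itemize}

\subsection{Smallness at all scales and proof of the main result}\label{sub:main}
In this subsection we fix $b\le1/100$ so small that $4C_*b\le b^{12/13}$, and we set $\tau_1:=\min\{\tau_0,b^2\}$. If $K$ $\eta$-separates $B(x,r)$ and $\beta(x,r)+h(r)+\eta\le\tau_1^6$, Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:step}
\begin{aligned}
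\beta(x,br)^2&\le C\big(\omega(x,r)+h(r)+\eta\big),\\
\omega(x,br)&\le\tfrac12b^{12/13}\omega(x,r)+C\big(h(r)+\eta\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:all}]
Let $\eps:=\min\{b\kappa,\tau_1^6/3\}$ and $t_k:=b^k/2$. We will choose first $\eta\in(0,\eps]$ and then $\eps_0\le\eta$. Fix $x\in K\cap B(0,1/2)$. We show by induction that $\beta(x,t_k)\le\eps$ for all $k\ge0$.

Suppose that this holds for $k\le n$. Then $\beta(x,r)\le\kappa$ for all $r\in[t_n,1/2]$ by Remark~\ref{rem:scaling}. Provided that $\eps_0^{-1}\ge\Lambda(\eta)+C$, Lemma~\ref{lem:jump} and Proposition~\ref{prop:sep} show that $K$ $\eta$-separates $B(x,r)$ for all these $r$. Hence \eqref{eq:step} holds for $r=t_0,\dots,t_n$. Since $\omega(x,t_0)\le C$ by \eqref{eq:upper}, we obtain
\[
\omega(x,t_n)\le C(2^{-n}+\eta),\qquad\beta(x,t_{n+1})^2\le C(2^{-n}+\eta).
\]
Choose $n_0$ and $\eta$ so that the last expression is at most $\eps^2$ for $n\ge n_0$. This gives the induction step for $n\ge n_0$. For $k\le n_0$ we simply have $\beta(x,t_k)\le2\eps_0/t_{n_0}\le\eps$ if $\eps_0$ is small. The induction is complete, and \eqref{eq:all} has been established along the way.
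\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume that $B(x_0,r_0)=B(0,1)$. Take $\eps_0$ from Lemma~\ref{lem:all} with $\kappa=\min\{10^{-4},\eps_A,\tau_1^6/2\}$. In this proof $C$ may depend on $\alpha$, and $x,r$ range over $x\in K\cap B(0,1/4)$, $0<r\le1/100$.

\emph{Step 1: Decay.} By Lemma~\ref{lem:vanish}, \eqref{eq:step} holds with $\eta=0$. Moreover, $h(r)\le r^\alpha$. With $\alpha':=12\alpha/13$ we therefore have $\omega(x,br)\le\frac12b^{\alpha'}\omega(x,r)+Cr^{\alpha'}$. By induction and Remark~\ref{rem:scaling}, and then by the first line of \eqref{eq:step},
\[
\omega(x,r)\le Cr^{12\alpha/13},\qquad\beta(x,r)+h(r)\le Cr^{6\alpha/13}.
\]
For small $r$ we can thus apply Proposition~\ref{prop:decay} once more, now with $\tau=Cr^{\alpha/13}$ and $\eta=0$. Then $\Theta\le Cr^\alpha$, and we conclude that
\begin{equation}\label{eq:betadecay}
\beta(x,r)\le Cr^{\alpha/2}.
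\end{equation}
After enlarging $C$, this holds for all $r\le1/100$.

\emph{Step 2: The graph.} Let $x'\in K\cap B(0,1/4)$ and $B(x',r')\subset B(x,r)$ with $r'\ge r/2$. By Lemma~\ref{lem:vanish}, the circle $\partial B(x',r'/2)$ contains a point $z\in K$. By \eqref{eq:betadecay}, both $x'$ and $z$ are within $Cr^{1+\alpha/2}$ of $\ell(x,r)$ and of $\ell(x',r')$. So these lines form an angle of at most $Cr^{\alpha/2}$. Summing over dyadic scales, we see that $\ell(x,r)$ converges to a line $\ell_x$ as $r\to0$, and that $\angle(\ell(x,r),\ell_x)\le Cr^{\alpha/2}$. For $x,y\in K\cap B(0,1/400)$ and $d=|x-y|$, the inclusion $B(y,d)\subset B(x,2d)$ now yields
\begin{equation}\label{eq:whitney}
\dist(y,\ell_x)\le Cd^{1+\alpha/2},\qquad\angle(\ell_x,\ell_y)\le Cd^{\alpha/2}.
\end{equation}
Take $\ell_0$ as the first axis. If $\gamma$ is small, the line $\ell(0,2\gamma)$ and all chords of $K\cap B(0,2\gamma)$ have slope at most $1/10$ in absolute value. Thus $K\cap B(0,2\gamma)$ is the graph of a $\frac1{10}$-Lipschitz function $f$ on a subset of $\R$. For $|s|\le\gamma$, the segment $\{x_1=s\}\cap B(0,2\gamma)$ joins the two sets $D^\pm_{\gamma/50}(0,2\gamma)$, so it meets $K$ by Lemma~\ref{lem:vanish}. Hence $f$ is defined on all of $[-\gamma,\gamma]$. By \eqref{eq:whitney}, $f$ is differentiable there and $|f'(s)-f'(t)|\le C|s-t|^{\alpha/2}$.
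\end{proof}

\subsection{The jump}\label{sub:jump}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Consider the balls $B(0,1)$, $B(x,1/2)$, $B(x,1/4),\dots,B(x,r)$, where the last radius is at least half of the preceding one. Let $B(y,t)\supset B(x,t')$ be two consecutive balls, with normals $\nu$ and $\nu'$. Reversing a normal only exchanges $a^+$ and $a^-$, so we may arrange successively that $\nu\cdot\nu'\ge0$. As $t'\ge t/2$ and $\dist(x,\ell(y,t))\le t/100$, the disk of radius $t'/8$ centered at
\[
x\pm\frac{t'}2\,\frac{\nu+\nu'}{|\nu+\nu'|}
\]
lies in $D^\pm_{t/100}(y,t)\cap D^\pm_{t'/100}(x,t')$. By \eqref{eq:korn}, the affine map $a^\pm_{y,t}-a^\pm_{x,t'}$ has $L^2$-norm at most $Ct^{3/2}$ on this disk. Hence $|a^\pm_{y,t}(x)-a^\pm_{x,t'}(x)|\le C\sqrt t$. We sum these inequalities and use that $|a^+_{0,1}(x)-a^-_{0,1}(x)|\ge J(0,1)$.
\end{proof}

\subsection{Approximate separation}\label{sub:sep}
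We would like to take $P=\{|u-a^+|<M\}$, but $e(u)$ controls only $u\cdot\xi$, and only along lines parallel to $\xi$. The remedy is to place $M$ in a wide range of values that $|u-a^+|$ rarely takes. Then $|(u-a^+)\cdot\xi|$ has almost the same sublevel set for most $\xi$.

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Suppose that the statement fails for some $\eta>0$. After rescaling, rotating, and subtracting $a^+$, we find pairs $(u_n,K_n)$ such that $K_n$ does not $\eta$-separate $B=B(0,1)$, the normal is $e_2$, and the rigid motions are $0$ and $a_n$, with $\Lambda_n:=|a_n(0)|\to\infty$. Writing $D^\pm=B\cap\{\pm x_2>1/100\}$ and $\mu_n=\HH^1|_{K_n\cap B}$, we have by \eqref{eq:upper} and \eqref{eq:korn}
\begin{equation}\label{eq:bounds}
\|e(u_n)\|_{L^2(B)}+\mu_n(B)+\|u_n\|_{L^2(D^+)}+\|u_n-a_n\|_{L^2(D^-)}\le C.
\end{equation}
We pass to subsequences without relabeling. In particular, $\mu_n\overset{*}{\rightharpoonup}\mu$ in $B$.

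\emph{Step 1: Choice of the level.} Take integers $N_n\to\infty$ with $N_n^{2N_n}\le\sqrt{\Lambda_n}$. The sets $\{N_n^{2k-1}\le|u_n|<N_n^{2k+1}\}$, $1\le k\le N_n$, are disjoint. Hence, for one of the levels $M_n=N_n^{2k}$,
\begin{equation}\label{eq:gap}
\LL^2\big(\{x\in B\colon M_n/N_n\le|u_n|<M_nN_n\}\big)\le\pi/N_n.
\end{equation}
Note that $M_n\to\infty$ and $M_n\le\sqrt{\Lambda_n}$. Let $P_n:=\{x\in B\colon|u_n|<M_n\}$. The function $|a_n|$ is either constant or a multiple of the distance to a point, and it equals $\Lambda_n$ at the origin. So the area of $B\cap\{|a_n|\le2\sqrt{\Lambda_n}\}$ tends to zero. With \eqref{eq:bounds} and Chebyshev's inequality, this shows that
\begin{equation}\label{eq:sides}
\LL^2(D^+\setminus P_n)+\LL^2(D^-\cap P_n)\to0.
\end{equation}

\emph{Step 2: The limit set.} For $\xi\in\mathbb S^1$ let $w_n^\xi:=\max\{1-|u_n\cdot\xi|/M_n,0\}$. Since $\partial_\xi(u_n\cdot\xi)=e(u_n)\xi\cdot\xi$, Lemma~\ref{lem:slice}(i) gives
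\begin{equation}\label{eq:dir}
|D_\xi w^\xi_n|\le\mu_n+M_n^{-1}|e(u_n)|\,\LL^2.
\end{equation}
Where $|u_n|<M_n/N_n$, we have $|w_n^\xi-1|\le1/N_n$. At a point where $|u_n|\ge M_nN_n$, we have $w_n^\xi=0$ except for a set of directions of measure at most $C/N_n$. In view of \eqref{eq:gap},
\[
\int_{\mathbb S^1}\|w_n^\xi-\chi_{P_n}\|_{L^1(B)}\dd\xi\le C/N_n.
\]
Along a subsequence, $w_n^\xi-\chi_{P_n}\to0$ in $L^1(B)$ for a.e.\ $\xi$. For such $\xi$, for $O\subset\subset B$, and for $|t|<\dist(O,\partial B)$, \eqref{eq:dir} yields
\[
\|\chi_{P_n}(\cdot+t\xi)-\chi_{P_n}\|_{L^1(O)}\le C|t|+2\|w_n^\xi-\chi_{P_n}\|_{L^1(B)}.
\]
Using two independent directions and the Fr\'echet--Kolmogorov criterion, we get $\chi_{P_n}\to\chi_P$ in $L^1(B)$ along a subsequence. By \eqref{eq:sides} we may assume that $D^+\subset P\subset B\setminus D^-$. Passing to the limit in \eqref{eq:dir}, we find $|D_\xi\chi_P|\le\mu$ for a.e.\ $\xi$. Hence $|D\chi_P|\le\mu$ by Lemma~\ref{lem:slice}(ii).

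\emph{Step 3: Contradiction.} As $K_n$ does not $\eta$-separate $B$, there are Borel sets $A^n\subset B$ with $|D\chi_P|(A^n)>\mu_n((A^n)_\eta)+\eta$. Along a subsequence, their closures converge in Hausdorff distance to a compact set $A$. The open set $O:=\{y\in B\colon\dist(y,A)<\eta/2\}$ satisfies $A^n\subset O\subset(A^n)_\eta$ for large $n$. Thus $\mu(O)>\mu_n(O)+\eta$, which contradicts $\mu(O)\le\liminf_n\mu_n(O)$.
\end{proof}

\subsection{Length and height of the crack}\label{sub:slab}
To avoid fractions, we rescale the ball under consideration to radius $10$. The \emph{normalized setting} is thus the following: $o\in K$, $B=B(o,10)\subset\Omega$, $h(10)\le\eps_A$, and $K$ $\eta$-separates $B$ with $\eta\le1/100$. We write
\[
\delta:=10\eta,\qquad\omega:=\omega(o,10),\qquad h:=h(10).
\]
A system of Cartesian coordinates is \emph{adapted} if its origin is within distance $1$ of $o$ and the two parts $R\cap\{\pm x_2\ge1\}$ of the square $R:=(-4,4)^2\subset B$ lie in $D^\pm_{1/10}(o,10)$, respectively. In particular, $K\cap R\subset\{|x_2|<1\}$. An example is given by the \emph{standard coordinates}, with origin $o$ and $e_2=\nu(o,10)$. In adapted coordinates, for an open interval $I\subset(-4,4)$, we set
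\[
m(I):=\HH^1\big(K\cap(I\times(-4,4))\big),\qquad E(I):=m(I)-|I|+4\delta,
\]
and we denote by $\frac12I$ the concentric interval of half the length.

\begin{lemma}[Length and height]\label{lem:height}
In the normalized setting and in adapted coordinates, the following holds.
\begin{enumerate}
\item[(i)] $m(I)\ge|I|-3\delta$. In particular, for each $|s|\le7/2$ there is $p\in K\cap R$ with $|p_1-s|\le2\delta$.
\item[(ii)] If $E(I)<|I|/(4C_A)$, then $|y_2-z_2|\le C\sqrt{|I|E(I)}$ for all $y,z\in K\cap R$ with $y_1,z_1\in\frac12I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|I|\le2\delta$, the inequality in (i) is trivial and (ii) is void. Otherwise, let $I'$ be the concentric open interval of length $|I|-2\delta$, let $S:=I'\times(-3,3)$, and let $P$ be as in Definition~\ref{def:sep}. The function $\theta(t):=\int_{I'}\chi_P(s,t)\dd s$ on $(-3,3)$ equals $0$ for $t\le-1$ and $|I'|$ for $t\ge1$. Put
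\[
t_0:=\operatorname{ess\,sup}\{t\colon\theta(t)=0\},\qquad t_1:=\operatorname{ess\,inf}\{t>t_0\colon\theta(t)=|I'|\}.
\]
In every open interval $Z$ with $[t_0,t_1]\subset Z\subset(-3,3)$, $\theta$ takes both values $0$ and $|I'|$ on sets of positive measure. Thus $|D_2\chi_P|(I'\times Z)\ge|D\theta|(Z)\ge|I'|$, and letting $Z$ shrink we get
\begin{equation}\label{eq:vertical}
|D_2\chi_P|(I'\times[t_0,t_1])\ge|I'|.
\end{equation}
With $Y:=[t_0-\delta,t_1+\delta]$, \eqref{eq:sep} now gives
\begin{equation}\label{eq:inY}
\HH^1\big(K\cap(I\times Y)\big)\ge|I|-3\delta.
\end{equation}
This proves the inequality in (i). The point $p$ exists because $K$ is closed and $m((s-\rho,s+\rho))>0$ for $2\delta<\rho<1/2$.

For (ii), write $E=E(I)$ and note that $\delta\le E\le|I|$. For a.e.\ $t\in(t_0,t_1)$ we have $0<\theta(t)<|I'|$, so that $\chi_P(\cdot,t)$ has variation at least $1$ on $I'$. Hence $|D_1\chi_P|(S)\ge t_1-t_0$. By \eqref{eq:vertical}, Minkowski's inequality, and \eqref{eq:sep},
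\[
\sqrt{(t_1-t_0)^2+|I'|^2}\le|D\chi_P|(S)\le m(I)+\delta\le|I'|+E.
\]
Therefore $|Y|\le\sqrt{3|I|E}+2\delta\le C\sqrt{|I|E}$.

Finally, let $z\in K\cap R$ with $z_1\in\frac12I$ and $z_2\notin Y$. For $\rho:=\min\{\dist(z_2,Y),|I|/4\}$, the ball $B(z,\rho)$ lies in $I\times((-4,4)\setminus Y)$. By \eqref{eq:lower} and \eqref{eq:inY}, $\rho\le C_AE<|I|/4$. So $\dist(z_2,Y)\le C_AE\le C_A\sqrt{|I|E}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vanish}]
Let $y\in K\cap B(0,1/2)$ and $t\le1/2$. By Lemma~\ref{lem:height}(i) in standard coordinates,
\begin{equation}\label{eq:bilateral}
\text{every point of }\ell(y,t)\cap B(y,t/3)\text{ is within }3\kappa t\text{ of }K.
\end{equation}
If $z\in K$ and $0<|y-z|\le1/4$, we take $t=2|y-z|$ and find
\begin{equation}\label{eq:mid}
\dist\big(\tfrac{y+z}2,K\big)\le7\kappa|y-z|\le10^{-3}|y-z|.
\end{equation}

Now let $x,r$ be as in the statement, and use coordinates centered at $x$ with first axis $\ell(x,6r)$. By \eqref{eq:bilateral} there are points of $K$ within $r/500$ of $(\pm3r/2,0)$. Let $\Gamma_0$ be the segment joining them. Given a polygonal path $\Gamma_k$ with vertices in $K$, we obtain $\Gamma_{k+1}$ by inserting between consecutive vertices a point of $K$ provided by \eqref{eq:mid}. The edges of $\Gamma_k$ have length at most $d_k:=4r(0.501)^k$, and $\Gamma_{k+1}$ stays within $10^{-3}d_k$ of $\Gamma_k$. Since $\sum_k10^{-3}d_k<r/100$, all $\Gamma_k$ lie in $B(x,2r)\cap\{|y_2|<r/50\}$, and the construction can always be continued.

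A path in $B(x,r)$ that joins the two caps $\{y\in B(x,r)\colon\pm y_2>r/50\}$ crosses every $\Gamma_k$. As $d_k\to0$, it meets $K$. One of the connected sets $D^\pm_{r/100}(x,r)$ meets the upper cap and, by central symmetry, the other one meets the lower cap. So they lie in different components of $B(x,r)\setminus K$. If $P$ is the component containing $D^+_{r/100}(x,r)$, then $\chi_P$ is locally constant off $K$, and $|D\chi_P|\le\HH^1|_K$ in $B(x,r)$ by Lemma~\ref{lem:slice}.
\end{proof}

\subsection{The competitor}\label{sub:comp}
Apart from \eqref{eq:lower} and \eqref{eq:upper}, the next lemma is our only use of almost-minimality.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62]
\fill[blue!8] (-3,-0.4)--(-3,0.4)--(0,3.4)--(3,0.4)--(3,-0.4)--(0,-3.4)--cycle;
\fill[white] (-3,-0.07)--(-3,0.07)--(0,0.6)--(3,0.07)--(3,-0.07)--(0,-0.6)--cycle;
\draw (-3,-0.4)--(-3,0.4)--(0,3.4)--(3,0.4)--(3,-0.4)--(0,-3.4)--cycle;
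\draw[dotted] (-3,0.07)--(0,0.6)--(3,0.07);
\draw[dotted] (-3,-0.07)--(0,-0.6)--(3,-0.07);
\draw[red,very thick] plot[smooth] coordinates {(-3.8,0.1) (-3,0) (-1.8,-0.12) (-0.7,0.25) (0.2,0.1)};
\draw[red,very thick] plot[smooth] coordinates {(0.35,0) (1.2,-0.2) (2.1,0.08) (3,0) (3.8,-0.1)};
\draw[red,very thick] (-0.6,-0.3)--(-0.2,-0.35);
\node at (0,1.7) {$U^+$};
\node at (0,-1.7) {$U^-$};
\draw[->] (4.4,0)--(5.6,0);
\begin{scope}[xshift=10cm]
\filldraw[fill=blue!8] (-3,-0.4)--(-3,0.4)--(0,3.4)--(3,0.4)--(3,-0.4)--(0,-3.4)--cycle;
\draw[red,very thick] (-3.8,0.1)--(-3,0)--(3,0)--(3.8,-0.1);
\draw[red,very thick] (-3,-0.4)--(-3,0.4);
\draw[red,very thick] (3,-0.4)--(3,0.4);
\node at (0,1.5) {$T^+$};
\node at (0,-1.5) {$T^-$};
\end{scope}
\end{tikzpicture}
\caption{The crack-free regions $U^\pm$ are stretched onto $T^\pm$. The new crack consists of a segment and two walls of length $2\sigma$.}\label{fig}
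\end{figure}

\begin{lemma}[Comparison]\label{lem:comp}
In the normalized setting and in adapted coordinates, let $l\in[1/2,3]$, $\sigma\in[0,1/2]$, $\lambda\in(0,1/100]$, and $g(s):=l+\sigma-|s|$. Suppose that
\begin{equation}\label{eq:rhombus}
|z_2|\le\lambda g(z_1)\qquad\text{for all }z\in K\cap R\text{ with }|z_1|\le l.
\end{equation}
Then, with $\Delta:=\lambda\omega+\sigma+h+\delta$,
\begin{enumerate}
\item[(i)] $E((-l,l))\le C\Delta$;
\item[(ii)] $\int_{B(z,\rho)}|e(u)|^2\dd x\le C(\rho^2\omega+\Delta)$ for all $0<\rho\le1/4$ and $z\in K\cap R$ with $|z_1|\le l-1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T:=\{|x_1|<l,\ |x_2|<g(x_1)\}$ and
\[
T^\pm:=T\cap\{\pm x_2>0\},\qquad U^\pm:=T\cap\{\pm x_2>\lambda g(x_1)\},\qquad U:=U^+\cup U^-.
\]
By \eqref{eq:rhombus}, $K$ meets neither $U$ nor the slanted sides $\Sigma^\pm:=\{|x_1|<l,\ x_2=\pm g(x_1)\}$, and $\HH^1(K\cap T)=m((-l,l))$.

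\emph{Step 1: Stretching.} The polygon $U^\pm$ has diameter at most $2g(0)$ and is star-shaped with respect to the ball of radius $g(0)/5$ centered at $(0,\pm g(0)/2)$. By Lemma~\ref{lem:korn} there are rigid motions $a^\pm$ with $\|\nabla(u-a^\pm)\|^2_{L^2(U^\pm)}\le C\omega$. On $T^\pm$ we define
\[
\Phi(x):=\big(x_1,(1-\lambda)x_2\pm\lambda g(x_1)\big),\qquad\tilde u:=(u-a^\pm)\circ\Phi+a^\pm.
\]
The map $\Phi\colon T^\pm\to U^\pm$ is bi-Lipschitz and fixes $\Sigma^\pm$ pointwise. Moreover, $|\Phi(x)-x|\le4\lambda$, $|\nabla\Phi-\mathrm{Id}|\le2\lambda$, and $\det\nabla\Phi=1-\lambda$. So $\tilde u\in W^{1,2}(T^\pm;\R^2)$ has the same trace as $u$ on $\Sigma^\pm$, and the chain rule gives
\begin{equation}\label{eq:chain}
\int_T|e(\tilde u)-e(u)\circ\Phi|^2\dd x\le C\lambda^2\omega.
\end{equation}
By a change of variables and the Cauchy--Schwarz inequality, it follows that
\begin{equation}\label{eq:stretch}
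\int_TQ(e(\tilde u))\dd x\le\int_UQ(e(u))\dd x+C\lambda\omega.
\end{equation}

\emph{Step 2: Energy comparison.} On each of $T^\pm$, let $v$ minimize $\int_{T^\pm}Q(e(v))\dd x$ among the functions in $W^{1,2}(T^\pm;\R^2)$ that agree with $\tilde u$ on $\Sigma^\pm$. The minimizer exists by Korn's inequality. Since $Q$ is quadratic,
\begin{equation}\label{eq:pyth}
\int_TQ(e(\tilde u))\dd x=\int_TQ(e(v))\dd x+\int_TQ(e(\tilde u-v))\dd x.
\end{equation}
Extend $v$ by $u$ outside $T$ and set
\[
L:=(K\setminus T)\cup\big([-l,l]\times\{0\}\big)\cup\big(\{-l,l\}\times[-\sigma,\sigma]\big).
\]
The set $L$ is relatively closed and contains $\partial T\setminus(\Sigma^+\cup\Sigma^-)$, and the traces match on $\Sigma^\pm$. Hence $(v,L)$ is a competitor in $B(o,9)$, and \eqref{eq:amin} gives
\[
\int_TQ(e(u))\dd x+m((-l,l))\le\int_TQ(e(v))\dd x+2l+4\sigma+9h.
\]
Inserting \eqref{eq:pyth} and \eqref{eq:stretch}, we arrive at
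\begin{equation}\label{eq:key}
E((-l,l))+\int_{T\setminus U}Q(e(u))\dd x+\int_TQ(e(\tilde u-v))\dd x\le C\Delta.
\end{equation}
All three terms on the left are nonnegative, the first one by Lemma~\ref{lem:height}(i). In particular, (i) holds.

\emph{Step 3: Proof of (ii).} Let $y:=(z_1,0)$. Then $|z-y|\le4\lambda$, and both $B(z,\rho)$ and $B(y,1/4)$ lie in $T$. By \eqref{eq:stretch} and \eqref{eq:pyth}, $\int_T|e(v)|^2\dd x\le C\omega$. Lemma~\ref{lem:neumann}, applied in the two halves of $B(y,1/4)$, then shows that
\begin{equation}\label{eq:vdecay}
\int_{T\cap B(y,t)}|e(v)|^2\dd x\le Ct^2\omega\qquad\text{for all }t>0,
\end{equation}
the case $t\ge1/8$ being trivial. Since $\Phi^{-1}(U\cap B(z,\rho))\subset B(y,\rho+8\lambda)$, we have
\[
\int_{B(z,\rho)}|e(u)|^2\dd x\le\int_{T\setminus U}|e(u)|^2\dd x+\int_{T\cap B(y,\rho+8\lambda)}|e(u)\circ\Phi|^2\dd x.
\]
We write $e(u)\circ\Phi=(e(u)\circ\Phi-e(\tilde u))+e(\tilde u-v)+e(v)$. By \eqref{eq:chain}, \eqref{eq:key}, and \eqref{eq:vdecay}, the right-hand side is at most $C(\Delta+(\rho+\lambda)^2\omega)\le C(\Delta+\rho^2\omega)$.
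\end{proof}

\subsection{Decay of the flatness and of the elastic energy}\label{sub:decay}
We apply Lemma~\ref{lem:comp} twice. The first time, the walls are as large as the flatness requires, and we get a rough bound on the length of $K$. This bound provides two points at which walls of order $\tau^{-2}\eta$ suffice.

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We take $\tau_0$ small, depending only on $\mathbb C$, without further mention. After rescaling we are in the normalized setting, with $\delta\le10\tau^6$, $h\le\tau^6$, and $\omega\le C$ by \eqref{eq:upper}. We start in standard coordinates, so that
\begin{equation}\label{eq:strip}
K\cap B\subset\{|x_2|\le10\tau^6\}.
\end{equation}

\emph{Step 1: A rough length bound.} By \eqref{eq:strip}, Lemma~\ref{lem:comp} applies with $l=3$, $\lambda=\tau^3$, and $\sigma=10\tau^3$. Hence
\begin{equation}\label{eq:rough}
E((-3,3))\le C\tau^3\le\tau^2/3.
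\end{equation}

\emph{Step 2: Two good points.} We claim that there is $s\in[-2,-1]$ such that
\begin{equation}\label{eq:good}
m(I)\le(1+\tau^2)|I|+3\delta\qquad\text{for all }I=(s-\rho,s+\rho),\ 0<\rho\le1.
\end{equation}
Otherwise $[-2,-1]$ is covered by open intervals in $(-3,3)$ that violate this inequality. By compactness and Vitali's covering lemma, we can select $N$ disjoint ones, for some finite $N$, with total length at least $1/3$. The rest of $(-3,3)$ consists of at most $N+1$ intervals, and we apply Lemma~\ref{lem:height}(i) to their interiors. Adding up, we get
\[
m((-3,3))>6+\tau^2/3+3N\delta-3(N+1)\delta,
\]
which contradicts \eqref{eq:rough}. This proves the claim.

By Lemma~\ref{lem:height}(i) there is $p\in K\cap R$ with $|p_1-s|\le2\delta$. From now on let $\sigma:=\tau^{-2}\delta\le10\tau^4$. We show that
\begin{equation}\label{eq:cone}
|z_2-p_2|\le C\tau\big(|z-p|+\sigma\big)\qquad\text{for all }z\in K\cap B.
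\end{equation}
It suffices to check that $|z_2-p_2|\le C\tau\rho$ for each $\rho>2|z-p|+4\sigma$. If $\rho>1$, this follows from \eqref{eq:strip}. If $\rho\le1$, let $I=(s-\rho,s+\rho)$. Then $p_1,z_1\in\frac12I$, and \eqref{eq:good} gives $E(I)\le2\tau^2\rho+7\delta\le4\tau^2\rho$. So the estimate follows from Lemma~\ref{lem:height}(ii).

In the same way we find $q\in K\cap R$ with $\dist(q_1,[1,2])\le2\delta$ such that \eqref{eq:cone} holds with $q$ in place of $p$.

\emph{Step 3: Conclusion.} Let $l:=|p-q|/2$. We translate and rotate the coordinates so that $p=(-l,0)$ and $q=(l,0)$. By \eqref{eq:strip}, the angle of rotation and the vertical translation are at most $C\tau^6$. Up to errors of this size, $l$ and the new abscissa $o_1$ of $o$ are half the sum and half the difference of two numbers in $[1,2]$. Hence the new coordinates are adapted, and
\begin{equation}\label{eq:position}
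\tfrac12\le l\le3,\qquad|o_1|\le l-\tfrac12,\qquad|o_1|+\tfrac1{10}\le\tfrac l2.
\end{equation}
Estimate \eqref{eq:cone} persists under this small rotation, with a larger $C$. Absorbing $C\tau|z_2|$ into the left-hand side, we get $|z_2|\le C\tau(|z_1+l|+\sigma)$ for all $z\in K\cap B$. Likewise, $|z_2|\le C\tau(|z_1-l|+\sigma)$. Thus \eqref{eq:rhombus} holds with $\lambda=C\tau$, and Lemma~\ref{lem:comp} applies with
\[
\Delta\le C(\tau\omega+h+\tau^{-2}\eta)=C\Theta.
\]
Part (ii) of that lemma, with $z=o$ and $\rho=10b$, gives the second inequality in \eqref{eq:decay}. Part (i) gives $E((-l,l))\le C\Theta\le C\tau$, so Lemma~\ref{lem:height}(ii) applies to $I=(-l,l)$. By \eqref{eq:position}, all points of $K\cap B(o,1/10)$ are therefore within $C\sqrt\Theta$ of the horizontal line through $o$. As $10b\le1/10$, we conclude that $\beta(o,10b)\le Cb^{-1}\sqrt\Theta$. This is the first inequality in \eqref{eq:decay}.
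\end{proof}

\end{document}
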